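\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\jap}[1]{\langle #1\rangle}
\newcommand{\vs}{\varsigma}
\newcommand{\vt}{\vartheta}
\newcommand{\ve}{\varepsilon}

\title[Failure of scattering for defocusing modified ZK]{Failure of small data scattering for the defocusing 2D modified Zakharov-Kuznetsov equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We study the defocusing, mass-critical Zakharov-Kuznetsov equation on $\R^2$. Correia and Kinoshita proved scattering for small data in a space with a singular weight at the frequencies where the dispersion degenerates. We show that no amount of Sobolev regularity can replace this weight: there are smooth solutions, arbitrarily small in any given $H^s$, which do not scatter in $L^2$. All but an arbitrarily small fraction of their mass concentrates on two points of frequency space.
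\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the long-time behavior of the defocusing modified Zakharov-Kuznetsov equation
\begin{equation}\label{mZK}\tag{mZK}
\partial_tu+\partial_{x_1}\Delta u-\partial_{x_1}(u^3)=0,\qquad (x_1,x_2)\in\R^2 .
\end{equation}
Its flow conserves the mass $\int u^2$, which is scale invariant, and the positive energy $\int\frac12|\nabla u|^2+\frac14u^4$. After the work of Linares and Pastor \cite{LP}, Kinoshita \cite{K} proved local well-posedness in $H^s$ for $s\ge1/4$. In particular, $H^1$ solutions are global.

For the closest relatives of \eqref{mZK}, the defocusing mass-critical KdV equation and the defocusing cubic Schr\"odinger equation on $\R^2$, Dodson \cite{D1,D2} proved that every $L^2$ solution scatters. For the focusing KdV equation, the same was recently obtained below the ground state \cite{ZLL}. It is natural to expect such a theorem for \eqref{mZK}, at least for small smooth data.

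The linear change of variables of Gr\"unrock and Herr \cite{GH}, together with a constant factor, turns \eqref{mZK} into
\begin{equation}\label{sym}\tag{mZK$_{\rm sym}$}
\partial_tv+(\partial_x^3+\partial_y^3)v=(\partial_x+\partial_y)(v^3).
\end{equation}
The Hessian of the symbol $\xi^3+\eta^3$ degenerates on $\xi\eta=0$. Anjolras \cite{A} proved scattering for small, regular and spatially localized data. Correia and Kinoshita \cite{CK} proved it whenever $(|\xi/\eta|^a+|\eta/\xi|^a)\hat v_0$ is small in $L^2$, with $a=1/4$, by an argument which applies to both signs. They also showed that the global flow map is not $C^3$ if $a<1/4$. This rules out a contraction argument in $H^s$, but leaves open whether small $H^s$ solutions scatter. Our main result is that they need not.

\begin{thm}[Small solutions which do not scatter]\label{thm}
Let $s\ge0$ and $0<\epsilon<1$. There is a nonzero real solution $v\in C([0,\infty);H^\infty(\R^2))$ of \eqref{sym} such that $\sup_{t\ge0}\|v(t)\|_{H^s}\le\epsilon$ and
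\begin{equation}\label{conc}
\liminf_{t\to\infty}\int_{||\xi|-1|+|\eta|\le t^{-1/5}}|\hat v(t,\xi,\eta)|^2\,d\xi d\eta\ge(1-\epsilon)\|v(0)\|_{L^2}^2 .
\end{equation}
In particular, $e^{t(\partial_x^3+\partial_y^3)}v(t)$ does not converge in $L^2$ along any sequence $t\to\infty$. Moreover, $\int_0^t\|v\|_{L^\infty}^2dt'\lesssim(\log\log t)^C$ for large $t$.
\end{thm}

The proof takes place near the frequency $(1,0)$. There, as in \cite{CCT,KKSV}, the equation reduces to one for a complex envelope,
\begin{equation}\label{E}
i\partial_tu+\tfrac12\partial_x^2u-\tfrac i3\partial_y^3u=|u|^2u .
\end{equation}
We follow a beam with $y$-frequencies close to $\pm h$, $h\ll1$, which focuses first in $y$ and later in $x$. Near each focus, $|u|^2\approx A/|t-t_0|$ and the other variable is frozen. The nonlinearity then acts as an ODE for an effective time of order $A\log(1/h)$, which can be large even if $A$ is small.

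At the focus in $y$, a weak incoming wave modulates the density of the beam, and the resulting nonlinear phase acts as a Fresnel lens in $x$. This is how the beam refocuses in spite of the repulsive nonlinearity. At the focus in $x$, a second weak wave triggers the resonance $(h,-h)\to(h',-h')$, which transfers the mass to a beam with $h'=h^{1+\delta}$ converging in $y$. The cycle is then repeated. The weak waves of the $k$-th cycle have norm $O(k^{-2})$, so all of them fit in the initial datum. The errors of a cycle are proportional to $A$, which both operations preserve. To make $A$ tend to zero, we occasionally split the beam and reassemble the pieces side by side.

\begin{rem}
Since \eqref{conc} only involves $|\hat v|$, it also excludes modified scattering with any phase correction in Fourier space. We make no claim of spatial decay for $v(0)$, and we do not decide whether large Schwartz data scatter.
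\end{rem}

\begin{rem}
Chen recently showed that, for weakly localized data, the expected asymptotics fail for two integrable models, the defocusing cubic Schr\"odinger equation on $\R$ and KP-II \cite{C1,C2}. Among our tools, the logarithmic phase goes back to modified scattering \cite{HN} and, at a focus, to Carles \cite{Ca}. Equation \eqref{R} below is of the type studied by Banica and Vega \cite{BV}. Resonant dynamics in logarithmic time appear in \cite{HPTV}, and the transfer of mass is a variant of the heteroclinic orbit of \cite{CKSTT}. Fast phases are treated as extra variables, as in \cite{JMR}.
\end{rem}

Section \ref{s2} contains a perturbation lemma and the setup. Sections \ref{s3} and \ref{s4} describe the evolution away from and across a focus in $y$. One cycle is constructed in Section \ref{s5}, and Theorem \ref{thm} is proved in Section \ref{s6}.

\section{Function spaces and preliminary estimates}\label{s2}

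Our approximate solutions are piecewise smooth in time. Their jumps are regarded as part of the residual and are counted in its $L^1_tL^2$ norm. Tori carry their probability measure.

\subsection{A perturbation lemma}

\begin{lem}\label{pert}
Let $T_0$ be large, and let $V$ be a real function on $[T_0,\infty)\times\R^2$ with residual $\mathcal R$ in \eqref{sym}. Suppose that $V(t)\in L^2$, that $V$ and $\mathcal R$ have spectrum in $\{1/2\le|(\xi,\eta)|\le10\}$, and that
\[
\int_{T_0}^t\|V\|_\infty^2\le\sqrt{\log t},\qquad\int_t^\infty\|\mathcal R\|_2\le t^{-0.09},\qquad t\ge T_0 .
\]
Then there is a solution $v\in C([T_0,\infty);H^\infty)$ with $\|v(t)-V(t)\|_{H^s}\le C_st^{-1/12}$ for all $s$, and $\int_{T_0}^\infty\|v-V\|_\infty^2\le1$.
\end{lem}

\begin{proof}
Solve backwards from $v(T)=V(T)$, set $w=v-V$, and assume as a bootstrap hypothesis that $\int\|w\|_{W^{1,\infty}}^2\le1$. The usual energy estimate and Bernstein's inequality give
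\[
\big|\tfrac d{dt}\|w\|_{H^s}\big|\lesssim_s(\|V\|_\infty+\|w\|_{W^{1,\infty}})^2\|w\|_{H^s}+\|\mathcal R\|_2 .
\]
Hence $\|w(t)\|_{H^s}\lesssim_st^{-0.088}$. At frequencies of size $2^j$, the kernel of the linear group is $O((2^j|t|)^{-1/2}|t|^{-1/3})$. By $TT^*$, the localized group maps $L^2$ to $L_t^{12/5}L^\infty$ with norm $O(2^{-j/4})$. The derivative in the nonlinearity allows us to sum the low frequencies, so
\[
\|w\|_{L^2([t,2t];W^{1,\infty})}\lesssim t^{1/12}\int_t^T\big(\|v^3-V^3\|_{H^2}+\|\mathcal R\|_2\big)\lesssim t^{1/12-0.087}.
\]
Dyadic summation closes the bootstrap. We let $T\to\infty$ along a subsequence and conclude by local compactness.
\end{proof}

\subsection{Parameters}
Fix $\mu\in(0,1)$, a small rational $\gamma>0$, the integer $m=\lceil\gamma^{-3}\rceil$ and a transcendental $\delta\in(0,\gamma^6)$. Set $\lambda=1+\delta$. The numbers
\[
e_i=(\gamma-\delta)(\lambda-\lambda^{-i})-2\delta,\qquad i\ge0,
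\]
are nonzero and have a positive limit. Fix $\delta'>0$ with $2\delta'<\min(\gamma\delta,\inf_i|e_i|)$.

The cycles are indexed by $k\ge k_0$, where $k_0$ is chosen last, and $o(1)$ refers to $k_0\to\infty$. The constants $C$ are absolute. Implicit constants may depend on the fixed parameters, but not on $k$ or $k_0$. We often omit the index $k$. Define
\[
h_k=e^{-\lambda^k},\quad\ve_k=k^{-4},\quad K=h^{-\gamma},\quad R=h^{-\gamma^2},\quad N=h^{-\delta},\quad\bar n=h^{-\delta'} .
\]
A quantity of size $O(h^{10})$ is called \emph{negligible}. Let $A_{k_0-1}=k_0^{20}\lambda^{-k_0}$ and $A_{k+1}=A_k/J_k$, where
\[
J_k=2k^{16}+1\ \text{ if }A_k\lambda^k\ge k^{30},\qquad J_k=1\ \text{ otherwise.}
\]
Then $k^{13}\le A\log(1/h)\le2k^{30}$. We call $k$ a \emph{splitting index} if $J_k>1$. Two splitting indices $k'<k$ satisfy $\lambda^{k-k'}\ge J_{k'}/2$, so that $h_{k'+1}=h_k^{o(1)}$. We constantly use that $k^C\ll1/A$ and $e^{k^C}=h^{-o(1)}$. Next, set
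\begin{gather*}
\Lambda_k=\ve_k^{-1/A_{k+1}}=h^{-o(1)},\qquad\kappa=\Lambda/N,\qquad L=\frac{\mu}{A\kappa h^2}=h^{-2-\delta+o(1)},\\
M=\kappa h^{3/2}L=h^{-1/2+o(1)},\qquad\tau_k^+=\frac{L_k^2}{N_k},\qquad\tau_{k+1}^-=\frac{L_{k+1}\tau_k^+}{J_kL_k},\qquad N_k^-=\frac{L_k^2}{\tau_k^-}.
\end{gather*}
Thus $N\le N^-\le N^4$. Let $P_k=2N_k$ if $J_{k-1}=1$, and $P_k=2J_{k-1}N_{k-1}$ otherwise.

The foci in $y$ and in $x$ occur at the times $t_k$ and $r_k$, respectively, where
\[
t_{k_0}=\tau_{k_0}^-,\qquad r_k=t_k+\tau_k^+,\qquad t_{k+1}=r_k+\tau_{k+1}^- .
\]
Put $T_0=t_{k_0}/2$ and $I_k=\{|t-r_k|\le\kappa_k^{1/2}\tau_k^+\}$. The definitions give
\begin{equation}\label{ids}
\kappa_kh_k^2\tau_k^+=\kappa_{k+1}h_{k+1}^2\tau_{k+1}^-,\qquad
\frac{h_{k+1}^2\tau_{k+1}^+}{h_k^2\tau_{k+1}^-}=\frac{J_k^2\Lambda_k}{\Lambda_{k+1}} .
\end{equation}
The last ratio is $h_k^{o(1)}$. It is also $o(1)$, because $\log(\Lambda_{k+1}/\Lambda_k)\gtrsim1/(kA_k)$. Moreover, $t_k=(1+o(1))\tau_k^-$ and $r_k=(1+o(1))\tau_k^+$ are both $h_k^{-4+O(\delta)}$, and $t_k\ll r_k\ll t_{k+1}$. Finally, let $c_k=K_k/L_k$ and choose affine functions $x_k(t),y_k(t)$ with
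\[
x_{k+1}-x_k=c_k(t-t_k),\quad\dot x_k=-\sum_{i\ge k}c_i,\quad\dot y_k=h_k^2,\quad y_{k+1}(r_k)=y_k(r_k).
\]

\subsection{Wave trains}
The $k$-th train is described in the variables
\[
\tau=t-t_k,\qquad\sigma=\frac\tau{L^2},\qquad X=\frac{x-x_k(t)}L,\qquad Y=\frac{y-y_k(t)}{\kappa h^2\tau}.
\]
For $|\sigma|\ge1/M$ it has the form
\begin{equation}\label{train}
u=e^{i(\dot x_kx-\dot x_k^2t/2)}\Big(\frac A{|\tau|}\Big)^{1/2}\sum_\pm e^{\pm i\psi_k}g_\pm(\sigma,X,Y),
\end{equation}
where $\psi_k=\frac23h^3\tau(1+\kappa Y)^{3/2}-\frac\pi4\operatorname{sgn}\tau$ does not depend on $x$. The two terms have $L^2$ norms $\sqrt\mu\|g_\pm\|_2$. The amplitude equation is
\begin{equation}\label{R}
i\partial_\sigma g+\tfrac12\partial_X^2g=\frac A{|\sigma|}F(g),\qquad F_\pm(g)=(|g_\pm|^2+2|g_\mp|^2)g_\pm .
\end{equation}
We call $g$ \emph{scalar} if $g_+=g_-$, and we then identify it with $g_+$.

For $t\in I_k$ we include the next train by adding $2\sqrt{\mathsf j}\cos(\psi_{k+1})g'(\sigma,X,Y')$ to the sum in \eqref{train}. Here $Y'$ is the variable $Y$ of index $k+1$, and $\mathsf j(t)=|\partial Y'/\partial Y|$. By \eqref{ids},
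\begin{equation}\label{shift}
Y'=-\mathsf jY+(1+o(1))\frac{1-N\sigma}\kappa,\qquad\mathsf j=1+O(\kappa^{1/2}).
\end{equation}
The amplitude equations become
\begin{equation}\label{R2}
\begin{aligned}
i\partial_\sigma g_\pm+\tfrac12\partial_X^2g_\pm&=\tfrac A\sigma\big[F_\pm(g)+4\mathsf j|g'|^2g_\pm+2\mathsf jg'^2\bar g_\mp\big],\\
i\partial_\sigma g'+\tfrac12\partial_X^2g'&=\tfrac A\sigma\big[(3\mathsf j|g'|^2+2|g_+|^2+2|g_-|^2)g'+2g_+g_-\bar g'\big].
\end{aligned}
\end{equation}

\begin{lem}\label{wkb}
Suppose that the amplitudes are supported in $|Y|,|Y'|\le\kappa^{-1/10}$, are $O(K^C)$ in $H^{10}$, and solve \eqref{R} or \eqref{R2} up to a negligible error, on an interval where $|\sigma|\ge1/M$ and $0\le t\le h^{-5}$. After adding a corrector of relative size $O(h^{0.49})$, the function $u$ solves \eqref{E} up to $O(h^{0.49})$ in $L^1_tL^2$.
\end{lem}

\begin{proof}
We have $\partial_t\psi_k+\frac13(\partial_y\psi_k)^3=0$, and every function $|\tau|^{-1/2}G(Y)$ solves the associated transport equation. The remaining linear terms are $O(K^C\kappa^{-2}h^{-3}\tau^{-2})$ in $L^2$, and their integral is $O(K^C/M)$.

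A cubic term has phase $\phi_1+\phi_2+\phi_3$, with $\phi_i\in\{\pm\psi_k,\pm\psi_{k+1}\}$. The terms in which two of the $\phi_i$ cancel are those kept in \eqref{R} and \eqref{R2}. For the others, the symbol of the linear operator has modulus $\prod_{i<j}|\partial_y(\phi_i+\phi_j)|\gtrsim h_{k+1}^3$. Dividing by this symbol defines the corrector, which is $O(K^Ch^{-3}|\tau|^{-1})$. Its residual is $O(K^C(h^{-3}\tau^{-2}+h|\tau|^{-1}))$. The total error is $h^{1/2-C\gamma}$.
\end{proof}

\subsection{Profiles}
A \emph{profile} is a $\mathbb C^2$-valued function $f(X,Y,\varphi,\vt)$ on $\R^2\times\T^2$. We denote by $l$ and $n$ the frequencies in $\varphi$ and $\vt$, and we write
\[
\|f\|_{\Sigma^j}=\|f\|_{H^j}+\|(|X|+|Y|)^jf\|_2 .
\]
Let $\mathcal D=\partial_X+P\partial_\varphi+K\partial_\vt$ and $U_\vs=e^{i\vs\mathcal D^2/2}$. The profile equation is
\begin{equation}\label{P}
i\partial_\vs f=\frac A{|\vs|}\mathcal N_\vs(f),\qquad\mathcal N_\vs(f)=U_{-\vs}F(U_\vs f).
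\end{equation}
If $f$ solves \eqref{P}, the restriction of $U_\sigma f(\sigma)$ to $\varphi=PX$, $\vt=KX$ solves \eqref{R}. Restriction costs two derivatives on $\T^2$ in $L^2$ estimates. We will always have $m$ derivatives of size $K^C$, so by interpolation an error $h^{1/2-C\gamma}$ keeps this form after restriction.

The Gagliardo-Nirenberg inequality along a constant vector field gives
\begin{equation}\label{tame}
\|\mathcal N_\vs(f)\|_{\Sigma^j}\lesssim_j\|U_\vs f\|_\infty^2\|f\|_{\Sigma^j}.
\end{equation}
For the weight $X$, one uses $U_\vs XU_{-\vs}=e^{iX^2/2\vs}\,i\vs\mathcal D\,e^{-iX^2/2\vs}$. The same bound holds for $\|f\|_{H^j}$ and for $\|\partial_\vt^jf\|_2$, and so does its usual version for differences. Also,
\begin{equation}\label{sup}
\|U_\vs f\|_\infty\lesssim\min\big(\|f\|_{H^{10}},|\vs|^{-1/2}\|f\|_{\Sigma^{10}}\big).
\end{equation}
Hence \eqref{P} can be solved through $\vs=\infty$. We consider it on the arc $\{|\vs|\ge h\}\cup\{\infty\}$ of the projective line. It preserves supports in $Y$.

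Let $\beta_n=nN+(n-1)N^-$. A \emph{beam of order $n$} is an amplitude
\begin{equation}\label{beam}
g(\sigma)=e^{i\sigma\partial_X^2/2}\big[e^{inKX-i\beta_nX^2/2}f(\vs,X,Y,PX)\big],\qquad\frac1\vs=\frac1\sigma-\beta_n,
\end{equation}
where $f$ does not depend on $\vt$. Up to a constant phase, the lens identity reads
\begin{equation}\label{lens}
e^{i\sigma\partial_X^2/2}[e^{-i\beta X^2/2}f]=|1-\beta\sigma|^{-\frac12}e^{-\frac{i\beta X^2}{2(1-\beta\sigma)}}\big(e^{i\vs\partial_X^2/2}f\big)\Big(\frac X{1-\beta\sigma}\Big).
\end{equation}
Together with Galilean invariance, it shows that \eqref{beam} solves \eqref{R} if $f$ solves \eqref{P}. It also gives $\|u\|_\infty^2dt\lesssim A\|U_\vs f\|_\infty^2d\vs/|\vs|$.

\begin{defn}\label{reg}
We write $f\simeq f^0$ if $\|f-f^0\|_{H^{10}}\le Ak^C$. A profile is \emph{regular} if
\begin{itemize}
\item[(a)] $\|f\|_{H^{10}}\le k^C$;
\item[(b)] $f_+\simeq f_-$ and $\|f\|_{\Sigma^{20}}\le e^{k^C}$;
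\item[(c)] $\|f\|_{\Sigma^{m+j}}\lesssim_jR^{C(j+1)}$ and $\|\partial_\vt^jf\|_2\lesssim_je^{k^C}$ for all $j\ge0$.
\end{itemize}
The evolution of a regular profile $f^{\rm in}$ is \emph{tame} if the resulting profiles $f$ are regular and
\[
\int\|u\|_\infty^2dt\le k^{C_0},\qquad\|f\|_{\Sigma^j}\le e^{k^{C_0}}(1+\|f^{\rm in}\|_{\Sigma^j})\quad(j\le m),
\]
where $C_0$ depends only on the exponent in \textup{(a)} for $f^{\rm in}$.
\end{defn}

\section{The profile equation}\label{s3}

Expand in Fourier series on $\T^2$, and ignore the factors $e^{\pm i\vs\partial_X^2/2}$. Then $\mathcal N_\vs$ is a sum of terms
\begin{equation}\label{terms}
e^{i\vs pq}f_1(X+\vs q)\,\overline{f_2(X+\vs p+\vs q)}\,f_3(X+\vs p),
\end{equation}
where $f_i$ is the mode $(l_i,n_i)$ of a component of $f$, and
\[
p=P(l_1-l_2)+K(n_1-n_2),\qquad q=P(l_3-l_2)+K(n_3-n_2).
\]
The \emph{model equation} is obtained from \eqref{P} by replacing \eqref{terms} with $f_1\bar f_2f_3$ for the terms listed below, and with $0$ for all others. For $|\vs|>1$ no term is kept.
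{\small
\[
\begin{array}{c|c|c|c}
|\vs|&\text{terms kept}&\text{variables}&\mathsf K\\\hline
(0,K^{-2})&\text{all}&\varphi,\vt&\frac12\\
(K^{-2},(KP)^{-1})&n_2\in\{n_1,n_3\}&\varphi,n&\frac12+\sum_{n'\ne n}\\
((KP)^{-1},K^{-1})&n_1=n_2=n_3\text{ or }pq=0&\varphi,n&\frac12+\sum_{n'\ne n}\int d\varphi'\\
(K^{-1},P^{-2})&n_1=n_2=n_3&\varphi,n&\frac12\\
(P^{-2},P^{-1})&n_1=n_2=n_3\text{ and }pq=0&l,n&\frac12+\sum_{l'\ne l}\\
(P^{-1},1)&p=q=0&l,n&\frac12
\end{array}
\]
}
Here $p=0$ stands for $(l_1,n_1)=(l_2,n_2)$, and similarly for $q$. In the variables of the third column, the model replaces each product $a\bar bc$ with $c\,\mathsf K(a\bar b)+a\,\mathsf K(c\bar b)$. The operator $\mathsf K$ is symmetric and has a nonnegative kernel. In the time $d\theta=A\,d\vs/|\vs|$, the scalar solutions in each range are
\begin{equation}\label{phase}
f^0(\theta)=e^{-6i\theta\mathsf V}g,\qquad\mathsf V=\mathsf K|g|^2 .
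\end{equation}

\begin{lem}\label{model}
Let $f^0$ be a scalar model solution with $\|f^0\|_{H^{10}}\le k^C$ at one time. Then $f^0$, and the linearized flow around it, are bounded in $H^{10}$ by $k^{C'}$, where $C'$ depends only on $C$.
\end{lem}

\begin{proof}
The total time $\theta$ is $O(k^{30})$, so \eqref{phase} gives the claim for $f^0$ and for scalar perturbations. A perturbation $e^{-6i\theta\mathsf V}(d,-d)$ satisfies
\[
i\partial_\theta d=-4\mathsf Vd+4ig\,\mathsf K\operatorname{Im}(d\bar g).
\]
Write $d=e^{i\arg g}(d_1+id_2)$. Then $\partial_\theta d_1=-4\mathsf Ld_2$ and $\partial_\theta d_2=4\mathsf Vd_1$, where $\mathsf L=\mathsf V-|g|\mathsf K|g|$. By Cauchy-Schwarz, $0\le\mathsf L\le2\mathsf V$. The quantity $\jap{\mathsf Vd_1,d_1}+\jap{\mathsf Ld_2,d_2}$ is conserved, whence $\|\partial_\theta d\|_2\lesssim\|\mathsf V\|_\infty\|d(0)\|_2$. So the $L^2$ norm grows at most linearly.

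Derivatives in the continuous variables and weights in the discrete ones commute with the equation up to terms of lower order in $d$; in the nonlocal term, the weights fall on $g$. Induction on the order gives a polynomial bound in $H^{10}$.
\end{proof}

\begin{prop}\label{flow}
The evolution of a regular profile by \eqref{P} is tame on the whole arc. If $f^0$ is a scalar model solution and $f\simeq f^0$ initially, then $f\simeq f^0$ at all times.
\end{prop}

\begin{proof}
By (b), such an $f^0$ always exists. Assume as a bootstrap hypothesis that $\|f-f^0\|_{H^{10}}\le A^{3/4}$ and that $\int\|U_\vs f\|_\infty^2d\theta\le k^{C_0-1}$. By \eqref{tame}, all the higher norms obey the required bounds. In particular, $\|f\|_{\Sigma^{20}}\le e^{k^C}$. Let $W$ be a power of $k$ much larger than this $k^C$. We claim that $f$ solves the integral form of the model equation up to an error $O(Ak^C)$ in $H^{10}$.

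The set where $|\vs|$ is within a factor $e^W$ of one of the six thresholds has $\theta$-length $O(AW)$, so it contributes $O(Ak^C)$. The set $|\vs|\ge e^W$ contributes $O(e^{-W/2})$, by \eqref{tame} and \eqref{sup}.

On the remaining intervals we estimate in $L^2$. Up to $O(e^{-W/20})$, we may drop $e^{\pm i\vs\partial_X^2/2}$ and all modes larger than $e^{W/10}$. Then each of $|\vs p|$, $|\vs q|$, $|\vs pq|$ is either less than $e^{-W/2}$ or greater than $e^{W/2}$, and there are three cases.
\begin{itemize}
\item If all three are small, \eqref{terms} is close to $f_1\bar f_2f_3$. These are exactly the terms in the table.
\item If $|\vs p|$ or $|\vs q|$ is large, two factors are far apart, and we use the weight in $X$.
\item If only $|\vs pq|$ is large, we integrate by parts in $\vs$, using \eqref{P}.
\end{itemize}
In each case we gain $e^{-W/2}$, and the sum over the modes costs $e^{k^C}$. Thus the error is $O(e^{-W/20})$ in $L^2$ and $O(e^{k^C})$ in $H^{20}$. Interpolation proves the claim.

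Lemma \ref{model} now gives $f\simeq f^0$. By \eqref{sup}, $\int\|U_\vs f\|_\infty^2d\theta\le k^{31}(1+\sup\|f^0\|_{H^{10}})^2$. This fixes $C_0$ and closes the bootstrap.
\end{proof}

The beams of different orders overlap for $|\sigma|\le\sigma_1:=K^{-1/2}$. Let $\mathcal C$ multiply the $n$-th mode of a profile by $e^{-i\beta_nX^2/2}$. For each $X$, it is a phase rotation composed with a translation in $\vt$.

\begin{lem}\label{chirp}
On either of the intervals $1/M\le\pm\sigma\le\sigma_1$, the conclusions of Proposition \ref{flow} also hold for $f$ when $\mathcal Cf$, rather than $f$, solves \eqref{P}.
\end{lem}

\begin{proof}
Since $(N^-)^m\le R$, interpolation between the two bounds in (c) shows that $\mathcal C^{\pm1}$ preserves (c). Let $\tilde f$ solve \eqref{P} with the same datum as $f$, and put
\[
\mathcal E(\sigma)=\int^\sigma\frac A{|\vs|}\big[\mathcal C\mathcal N_\vs(\tilde f)-\mathcal N_\vs(\mathcal C\tilde f)\big]d\vs .
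\]
We claim that $\|\mathcal E\|_{\Sigma^m}\le K^{-1/2}R^C$. The terms \eqref{terms} are bounded in $\Sigma^m$ uniformly in the shifts, because $X=(X+\vs q)-(X+\vs p+\vs q)+(X+\vs p)$. At an acceptable cost, we drop $e^{\pm i\vs\partial_X^2/2}$, the contribution of $P$ to the shifts, and the modes $|l_i|\ge K^{1/2}$.

The terms with $n_2\in\{n_1,n_3\}$ then commute with $\mathcal C$. For the others, $|pq|\ge K^2/4$. If $|\vs|\le K^{-3/2}$, we drop the shifts altogether, and these terms also commute with $\mathcal C$. If $|\vs|\ge K^{-3/2}$, an integration by parts in $\vs$ gains $K^{-1/2}$. This proves the claim.

Therefore $\mathcal C\tilde f+i\mathcal E$ solves \eqref{P} up to $K^{-1/2}R^C$ in $L^1\Sigma^m$. Summing over the modes, we also have $\|U_\sigma\mathcal C\tilde f\|_\infty\lesssim1+\|\tilde f\|_{H^{10}}$. Let $d=\mathcal Cf-\mathcal C\tilde f-i\mathcal E$. As long as $\|d\|_{\Sigma^m}\le1$, Gronwall's lemma gives $\|d\|_2\le K^{-1/2}R^C$, hence $\|d\|_{H^{10}}\le K^{-1/4}$. The difference version of \eqref{tame} then gives $\|d\|_{\Sigma^m}\le K^{-1/5}$.

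So $\mathcal Cf$ exists on the whole interval and, by \eqref{tame}, satisfies (c). The modes $|n|>\bar n$ are negligible in $\Sigma^m$. On the others, $\mathcal C^{-1}$ has norm at most $R$. Thus $\|f-\tilde f\|_{\Sigma^m}\le K^{-1/6}$, and we apply Proposition \ref{flow} to $\tilde f$.
\end{proof}

\section{Crossing a focus in $y$}\label{s4}

For $|\sigma|\le1/M$ we discard the term $\partial_x^2u$. Set $s=M^2\sigma$ and $u=(A\kappa^2h^3)^{1/2}w$. In this section only, we write $y$ for $\kappa h(y-y_k(t_k))$. We obtain
\begin{equation}\label{core}
i\partial_sw-\tfrac{i\kappa}3\partial_y^3w=A|w|^2w,
\end{equation}
in which $z=(X,\varphi,\vt)$ is a parameter. Now $Y=y/s-1/\kappa$. With an auxiliary parameter $\phi\in\T$, to be set to zero at the end, let
\[
\mathcal W_sG=|s|^{-1/2}\sum_\pm e^{\pm i(\psi_k+\phi)}G_\pm(Y,z).
\]
Norms are taken in $(y,z,\phi)$, so $\mathcal W_s$ is an isometry.

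\begin{prop}\label{focus}
Let $g$ be a regular scalar profile supported in $|Y|\le2$. There are a solution $w$ of \eqref{core} on $[-M,M]$ and a profile $g^{\rm out}$, supported in $|Y|\le\kappa^{-1/10}$, such that
\[
\|w(-M)-\mathcal W_{-M}g\|_2+\|w(M)-\mathcal W_Mg^{\rm out}\|_2\le\frac{e^{k^C}}M,\qquad g^{\rm out}\simeq e^{-6iA|g|^2\log M}g .
\]
The evolution $g\mapsto g^{\rm out}$ is tame. Moreover, $\|yw\|_2\le K^CM$, and $w$ is $O(R^C)$ in $L^2$ after applying up to $m$ of the operators $X$, $\partial_z$, $\partial_\phi$, $\kappa\partial_y$.
\end{prop}

\begin{proof}
Let $\nu$ be dual to $y$, and put $\mathcal Fw(s)=e^{i\kappa s\nu^3/3}\hat w(s)$. For $\nu>0$, define
\[
\mathcal IG(\pm\nu)=e^{\pm i\phi}(2\kappa\nu)^{1/2}G_\pm(\kappa\nu^2-1/\kappa,z).
\]
Suppose that $G(s)$ solves $i\partial_sG=A|s|^{-1}F(G)$ and is supported in $|Y|\le\kappa^{-1/10}$. Let $w_G$ be $\mathcal W_sG(s)$ plus the corrector for the phases $\pm3\psi_k$, as in Lemma \ref{wkb}. For $|s|\ge1$, its residual $\mathcal R_G$ in \eqref{core} satisfies
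\begin{equation}\label{app}
|s|\,\|\mathcal R_G\|_2+\|w_G-\mathcal W_sG\|_2+\|\mathcal Fw_G-\mathcal IG\|_2\lesssim|s|^{-1}(1+\|G(s)\|_{H^{10}})^9 .
\end{equation}
For the last term, freeze $G$, integrate the linear residual from $s$ to $\pm\infty$, and identify the limit by stationary phase.

\medskip\noindent\underline{Step 1. Vector fields.}
Let $g(s)$ solve the above ODE for $s<0$, with $g(-M)=g$. Let $w=w_g$ for $s\le-3M$. Afterwards, let $w$ solve \eqref{core} with the forcing $\zeta(s/M)\mathcal R_g$, where $\zeta$ is smooth, equals $1$ on $(-\infty,-3]$ and vanishes on $[-2,\infty)$. By a continuity argument for the data $\alpha g$, $0\le\alpha\le1$, we may assume that $w$ exists and that
\begin{equation}\label{boot}
\|w(s)\|_\infty^2\le k^{C_*}\jap s^{-1},\qquad-5M\le s\le M,
\end{equation}
provided that we recover this bound with an exponent independent of $C_*$. Besides $\partial_z$ and $\partial_\phi$, the operators
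\[
D_1=\partial_y-\kappa^{-1}\partial_\phi,\qquad D_2=\kappa\partial_s+(3\kappa)^{-1}\partial_\phi,\qquad S=\kappa(3s\partial_s+y\partial_y+\tfrac32)
\]
generate symmetries of \eqref{core}. With $\rho$ ranging over $[-1,0]$, define
\[
[w]_j(s)=\|(e^{\rho S}w)(s)\|_{H^j_\rho L^2}+\sum_{Z\in\{\partial_z,\partial_\phi,D_1\}}\sup_\rho\|Z^jw(e^{3\kappa\rho}s)\|_2 .
\]
The dilation leaves $\psi_k$ invariant and acts on $Y$ as $-2(1+\kappa Y)\partial_Y$. On the support of $g$, the fields $D_1,D_2$ give bounded factors when they hit $\psi_k+\phi$, and $O(1/|s|)$ when they hit $Y$.

We apply the $L^2$ estimate for \eqref{core} and the Gagliardo-Nirenberg inequality in the parameter of each symmetry group. By \eqref{boot} and Gronwall's lemma,
\begin{equation}\label{high}
\begin{gathered}
{}[w]_j+\|X^jw\|_2\lesssim_je^{k^{C_*+31}}\big(\|g\|_{\Sigma^j}+M^{-1}\|g\|_{\Sigma^{j+3}}\big),\\
\|Z^jw\|_2\lesssim_je^{k^C},\qquad Z\in\{D_1,D_2,\partial_\phi,\partial_\vt\}.
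\end{gathered}
\end{equation}
Commuting $y$ with the equation then gives the bound for $\|yw\|_2$.

\medskip\noindent\underline{Step 2. The amplitude of $w$.}
Take $\omega\in C_c^\infty(-1,0)$ with integral $1$ and with vanishing moments of orders $1$ to $\lceil20/\delta\rceil$. Set
\[
\mathcal A(s)=\int\omega(\rho)\,\mathcal Fw(e^{3\kappa\rho}s)\,d\rho .
\]
Define the profile $\Gamma(s)$ by letting $\mathcal I\Gamma(s)$ be the part of $\mathcal A(s)$ in the modes $e^{\pm i\phi}$, smoothly cut off to $|\nu\mp1/\kappa|\le\kappa^{-1/20}$.

Let $|s|\ge1$. Then $\mathcal A-\mathcal I\Gamma$ is negligible. Indeed, $w$ contains only odd modes $e^{ij\phi}$, and the bounds for $D_1$ localize such a mode to $|\nu-j/\kappa|\le\kappa^{-1/30}$. On $\mathcal Fw$, the field $D_2$ acts as $\kappa\partial_s+i(j-\kappa^3\nu^3)/(3\kappa)$. For $|j|\ge3$ this multiplier has modulus at least $1/\kappa$, so repeated integration by parts in $\rho$ gains any power of $\kappa$.

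Next, observe that
\[
\mathcal Fw(e^{3\kappa\rho}s,\nu)=e^{-\kappa\rho/2}\mathcal F(e^{\rho S}w)(s,e^{\kappa\rho}\nu).
\]
Hence a derivative $\kappa\nu\partial_\nu$ of $\mathcal A$ can be exchanged for derivatives in $\rho$. This gives
\begin{equation}\label{Gam}
\|\Gamma\|_{H^j}+\|Y^j\Gamma\|_2\lesssim_j[w]_j,\qquad\|\partial_s\Gamma\|_{H^{10}}\lesssim Ak^{C_*}\jap s^{-1}[w]_{10},\qquad|s|\le M .
\end{equation}

We claim that
\begin{equation}\label{extract}
\|w(s)-\mathcal W_s\Gamma(s)\|_2\lesssim|s|^{-1}(1+[w]_{10}(s))^9,\qquad1\le|s|\le M .
\end{equation}
Let $G$ solve the ODE with $G(s)=\Gamma(s)$, and consider $d=\mathcal F(w-w_G)$ at the times $e^{3\kappa\rho}s$. Denote the right-hand side of \eqref{extract} by $E$. By \eqref{app} and \eqref{boot}, $d$ varies in $L^2$ by $O(E+\kappa k^{C_*}\sup\|d\|_2)$. Since $G$ is a smooth function of $\kappa\rho$, the moment conditions show that its $\omega$-average is $\Gamma(s)$ up to a negligible error. So the $\omega$-average of $d$ is $O(E)$. It follows that $\sup\|d\|_2\lesssim E$, which proves the claim.

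\medskip\noindent\underline{Step 3. Conclusion.}
Let $W$ be a large power of $k$. For $s\le-e^W$, the bounds \eqref{app} and \eqref{boot} give $\|w-w_g\|_2\le e^{k^C}/|s|$. We use \eqref{extract} and interpolate with the bounds of order $20$. This yields $\Gamma(s)\simeq g(s)$ on $[-M,-e^W]$, and $[w]_{10}(-e^W)\le k^C$ with $C$ independent of $C_*$.

On $[-e^W,e^W]$, the Gronwall factor is $\exp(O(Ak^{C_*}W))\le2$. So $[w]_{10}\le2k^C$ there, and \eqref{Gam} gives $\Gamma(e^W)\simeq\Gamma(-e^W)$.

For $s\ge e^W$ we compare $w$ in the same way with $w_G$, where $G(e^W)=\Gamma(e^W)$, and find that $\Gamma(s)\simeq G(s)$. The ODE multiplies each component by an explicit phase, so its flow has Lipschitz constant $k^C$ in $H^{10}$. Hence $g^{\rm out}=\Gamma(M)$ has the stated form. Its higher norms are bounded by \eqref{high} and \eqref{Gam}.

It remains to recover \eqref{boot}. We use $\|\cdot\|_\infty\lesssim\|\cdot\|_2^{3/4}\|\cdot\|_{H^{10}}^{1/4}$, where $H^{10}$ refers to the five fields $D_1,\partial_z,\partial_\phi$. We apply it to $w-w_g$ for $s\le-e^W$, to $w$ for $|s|\le1$, and to $w-\mathcal W_s\Gamma$ elsewhere. For $|s|\ge e^W$, the spare factor $|s|^{-1/4}$ absorbs $e^{k^C}$. We obtain \eqref{boot} with an exponent that depends only on the one in (a).
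\end{proof}

\section{One cycle of the cascade}\label{s5}

Let $B=(-1,1)^2$. Choose $\chi=\chi_k\in C_c^\infty(B)$ with $0\le\chi\le1$, equal to $1$ at distance at least $\ve^2$ from $\partial B$, and with $|\partial^\alpha\chi|\lesssim\ve^{-2|\alpha|}$. We also use Littlewood's polynomial \cite{L}
\[
Q_J(\varphi)=J^{-1/2}\sum_{|l|<J/2}e^{i\pi l^2/J+il\varphi}.
\]
For $0<|j|<J$, the $j$-th coefficient of $|Q_J|^2$ is a geometric sum of size $O(\min(d/J,1/d))$, where $d=\min(|j|,J-|j|)$. Hence $\||Q_J|-1\|_2\le CJ^{-1/4}$. Since $Q_1=1$, we always have $\||\chi Q_{J_k}|-1_B\|_2\le C\ve$.

\subsection{The lens}
Let $T=6A\log(M^2/K^2)$, so that $1/\ve\le T\le k^{31}$, and let $\Phi(u)=e^{-iT|u|^2}u$.

\begin{lem}\label{fresnel}
There is a smooth function $\mathcal U(a,b,\vt)$ on $\mathbb C^2\times\T$, vanishing at $a=b=0$, such that
\[
\int\mathcal U\,d\vt=a,\qquad\int\Phi(\mathcal U)e^{-i\vt}d\vt=b .
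\]
Each of its derivatives is polynomially bounded in $k,|a|,|b|$. If $a,b$ are functions of $(X,Y,\varphi)$ whose moduli are $C\ve$-close to $1_B$ in $L^2$, then
\[
\|\mathcal U-a\|_2+\|\Phi(\mathcal U)-be^{i\vt}\|_2\le C\ve^{1/2}.
\]
\end{lem}

\begin{proof}
For $ab\ne0$, let $\alpha=\arg a-\arg b-T|a|^2$, and denote by $[\vt-\alpha]$ the representative in $[0,2\pi)$. Set
\[
\mathcal U_0=\zeta\,a\Big(1-\frac{[\vt-\alpha]}{T|a|^2}\Big)^{1/2}.
\]
Here $\zeta(a,b,\vt)$ is a smooth cutoff. It vanishes if $\min(|a|,|b|)\le1/4$, or if $\vt$ is near $\{\alpha\}\cup([0,2\ve]+\pi\Z)$. It equals $1$ if $\min(|a|,|b|)\ge1/2$ and $\vt$ is at distance at least $\ve$ from this set. Where $\zeta=1$, we have $\Phi(\mathcal U_0)=|\mathcal U_0|e^{i\vt}b/|b|$. Therefore the defects
\[
a'=a-\int\mathcal U_0\,d\vt,\qquad b'=b-\int\Phi(\mathcal U_0)e^{-i\vt}d\vt
\]
satisfy $|a'|+|b'|\le C(\ve|a|+||a|-1_B|+||b|-1_B|)$.

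Take a $\pi$-periodic bump $\zeta_0$ supported in $(0,\ve)+\pi\Z$, with mean $1$. Take a $\pi$-antiperiodic bump $\zeta_1$ supported in $(\ve,2\ve)+\pi\Z$, with first Fourier coefficient $1$. Both can be chosen of size $O(1/\ve)$. Define
\[
\mathcal U=\mathcal U_0+a'\zeta_0+\Phi^{-1}(b'\zeta_1).
\]
The three terms have disjoint supports, and $\Phi^{\pm1}$ preserves periodicity and antiperiodicity. This gives the two identities. The estimate follows from $\|\zeta_i\|_2\le C\ve^{-1/2}$.
\end{proof}

\subsection{The induction}
Suppose that the beam of order $0$ of train $k$ has been constructed up to $\sigma=-\sigma_1$. Suppose that its profile at that time is a scalar $a_k(X,Y,\varphi)$, supported in $|Y|\le1$, independent of $\varphi$ unless $J_{k-1}>1$, and that
\begin{equation}\label{H}
\begin{gathered}
\||a_k|-1_B\|_2\le C_1\ve_k,\qquad\|a_k\|_{H^{10}}\le k^{C_1},\\
\|a_k\|_{\Sigma^{20}}\le e^{k^{C_2}},\qquad\|a_k\|_{\Sigma^m}\le e^{k^{C_2}}R_{k'+1}^{C_3}.
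\end{gathered}
\end{equation}
Here $k'$ is the last splitting index with $k'\le k-2$; the factor is omitted if there is none. To start, take $a_{k_0}=\chi$ and continue this beam backwards by Proposition \ref{flow}.

\medskip\noindent\underline{Step 1. The incoming waves.}
Cut $a_k$ off at $|X|\sim R$ and mollify it at scale $1/R$, using a compactly supported kernel with $m$ vanishing moments. The result $a$ is regular and differs negligibly from $a_k$ in $\Sigma^{20}$.

Consider the scalar model solution which equals $\chi Q_{J_k}$ at $\vs=P^{-2}$. Let $b$ be its value at $\vs=\sigma_1/(1-N\sigma_1)$. By \eqref{phase}, $|b|=|\chi Q_{J_k}|$. Let $\mathcal U=\mathcal U(a,b,\vt)$.

By \eqref{phase}, the model flow from $-\sigma_1$ to $-K^{-2}$ multiplies the $n$-th mode of a scalar profile by a phase $e^{-i\Theta_n^-(X,Y,\varphi)}$, which depends only on the moduli of the modes. The flow from $K^{-2}$ to $\sigma_1$ similarly produces phases $e^{-i\Theta_n^+}$. Compute $\Theta^-$ from $\mathcal U$ and $\Theta^+$ from $\Phi(\mathcal U)$. Let $f^0$ be the model solution with
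\[
f^0(-K^{-2})=e^{-i\Theta_0^-}\mathcal U(a,b,\vt+\Theta_0^-+\Theta_1^+).
\]
The rotation and the translation commute with $\Phi$ and preserve the moduli of the modes. Consequently, the mode $n=0$ of $f^{\rm in}:=f^0(-\sigma_1)$ is exactly $a$, and the other modes have total norm at most $C\ve^{1/2}$. The Fourier coefficients of $\mathcal U(a,b,\cdot)$ decay rapidly in $n$, together with their derivatives in $(a,b)$. Moser's inequality therefore shows that $f^{\rm in}$ is regular, and that $\|f^{\rm in}\|_{\Sigma^j}\lesssim_je^k(1+\|a\|_{\Sigma^j})$.

The modes $0<|n|\le\bar n$ of $f^{\rm in}$ define beams \eqref{beam}, which we continue backwards to $T_0$ by Proposition \ref{flow}. The modes $|n|>\bar n$ are negligible by (c).

\medskip\noindent\underline{Step 2. The focus in $y$.}
We evolve $f^{\rm in}$ by Lemma \ref{chirp} up to $\sigma=-1/M$. We then apply Proposition \ref{focus} and use the solution $\mathcal Cw$ of \eqref{core}. Finally, we evolve $g^{\rm out}$ by Lemma \ref{chirp} from $1/M$ to $\sigma_1$. The discarded term $\partial_x^2u$ and the jumps at $\sigma=\pm1/M$ cost $K^C/M$.

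Between $-K^{-2}$ and $K^{-2}$, the accumulated model phase is exactly $\Phi$. Hence the profile at $\sigma_1$ is regular and is $\simeq$ a scalar profile whose mode $n=1$ is $b$. The other modes have total norm at most $C\ve^{1/2}$. We continue each mode $|n|\le\bar n$ as a beam, by Proposition \ref{flow}. The beam of order $1$ is stopped at the beginning of $I_k$.

\medskip\noindent\underline{Step 3. The focus in $x$.}
On $I_k$ we solve \eqref{R2}, writing both $g$ and $g'$ in the form \eqref{beam} with $n=1$ and profiles $f$ and $f'$. Here $\vs$ passes through $\infty$ at $t=r_k$, and $|\vs|\ge(2N\kappa^{1/2})^{-1}\ge P^{-2/3}$. By \eqref{shift}, the two components are displaced in $Y$ by an amount comparable to $1/(\Lambda|\vs|)$.

The proof of Proposition \ref{flow} applies to this system, with $1/\Lambda$ as a seventh threshold. Indeed, \eqref{tame} is unaffected by \eqref{shift}, since each term has a factor from its own component to carry the weight in $Y$. For $|\vs|\le e^{-W}/\Lambda$, these weights make the coupling terms small. For $|\vs|\ge e^W/\Lambda$, we may replace $Y'$ with $-Y$.

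Thus the model is uncoupled for $|\vs|<1/\Lambda$. For $1/\Lambda<|\vs|<1$, its scalar solutions obey, at each $(X,Y,l)$,
\begin{equation}\label{ode}
\begin{aligned}
i\partial_\theta f_l&=(3|f_l|^2+4|f'_l|^2)f_l+2f_l'^2\bar f_l,\\
i\partial_\theta f'_l&=(3|f'_l|^2+4|f_l|^2)f'_l+2f_l^2\bar f'_l .
\end{aligned}
\end{equation}
This stage lasts for a total time $2A\log\Lambda=2J\log(1/\ve)$. When it begins, the model solution through $b$ has $|f_l|=J^{-1/2}\chi$ for $|l|<J/2$, and $f_l=0$ otherwise.

We choose $f'$ at the beginning of $I_k$ so that, for the model, $f'_l=\ve e^{-i\pi/3}f_l$ at $\vs=1/\Lambda$. Let $\Psi=2\arg(f_l'/f_l)$. Equation \eqref{ode} conserves $|f_l|^2+|f_l'|^2$, and
\[
\partial_\theta\Psi=-2(|f_l|^2-|f'_l|^2)(1+2\cos\Psi),\qquad\partial_\theta|f'_l|^2=-4|f_l|^2|f'_l|^2\sin\Psi .
\]
So $\Psi=-2\pi/3$ throughout, and
\[
|f_l'/f_l|^2=\ve^2\exp\big(2\sqrt3(1+\ve^2)\chi^2\theta/J\big).
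\]
Where $\chi=1$, this ratio exceeds $\ve^{-2}$ at the end. The coefficients of the linearized system are $O(1/J)$, so its flow is bounded by $\ve^{-C}$ in $L^2$ and, after differentiation, by $k^C$ in $H^{10}$. This replaces Lemma \ref{model} on the coupled range.

We conclude that the evolution is tame, and that $(f,f')$ is $\simeq$ its model. At the end of $I_k$ we have $\|f\|_2\le C\ve$, and we continue this beam by Proposition \ref{flow}. The profile $f'$ remains supported in $|Y'|\le1$.

\medskip\noindent\underline{Step 4. Removing the variable $\varphi$.}
This step is performed only if $J_{k-1}>1$. In that case $J_k=1$, and \eqref{H} gives $\|a_k\|_{\Sigma^m}=h^{-o(1)}$. The same bound holds for $f$ and $f'$.

Let $d$ be the sum of the modes $l\ne0$ of $f'$; it vanishes initially. Every term in its equation contains a factor $d$ or $\bar d$, or two factors with different $l$. The mode $l$ of $U_\vs f$ is concentrated in $|X-lP\vs|\lesssim\jap\vs$. Hence the terms of the second kind are $O(\jap\vs^{-1}P^{-(m-10)/3}h^{-o(1)})$. By Gronwall's lemma and interpolation, $\|d\|_2\le P^{-m/4}$ and $\|d\|_{\Sigma^{21}}\le P^{-m/8}$.

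At the end of $I_k$ we replace $f'$ with $f'(X,Y',PX)$, which represents the same wave and does not depend on $\varphi$. This changes the profile by $O(1/P)$ in $\Sigma^{20}$. The new profile is regular, and its $\Sigma^m$ norm is at most $R_k^{C_3}$. Here $C_3$ is absolute, since we started from $\|a_k\|_{\Sigma^m}\le R_k$.

\medskip\noindent\underline{Step 5. The next train.}
Apply \eqref{lens} at $t=t_{k+1}$, where $1-N\sigma=-L_{k+1}/(JL_k)$. It shows that, in the variables of index $k+1$, the wave $g'$ is a beam of order $0$. Up to a constant phase, its profile is
\begin{equation}\label{next}
\sqrt J\,(U_{\vs_*}f')(-JX,Y,-\varphi),\qquad\vs_*=-\frac{1+\tau_k^+/\tau_{k+1}^-}N .
\end{equation}
Since $P|\vs_*|\le3$, this map is bounded by $O(J^j)$ on $H^j$ and on $\Sigma^j$. Using Proposition \ref{flow} with index $k+1$, we continue this beam backwards from the beginning of $I_k$ to $T_0$. We also continue it forwards from the end of $I_k$ to $\sigma=-\sigma_1$, which defines $a_{k+1}$.

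For the model of $f'$, we may drop $e^{i\vs_*\partial_X^2/2}$ in \eqref{next}, at the cost of $k^C/N$. If $J>1$, then $P=2N$, and the mode $l$ is moved to an interval of length $2/J$ centered at $2l(1+\tau_k^+/\tau_{k+1}^-)/J$. These intervals are disjoint and fill $(-1,1)$ up to measure $o(\ve^2)$. By \eqref{phase}, the model flow preserves the modulus of a profile whose modes have disjoint supports.

So, for any $J$, the profile $a_{k+1}$ is $\simeq$ an explicit function which \emph{does not depend on $a_k$}. By Step 3, the modulus of this function is $C\ve$-close to $1_B$, and its $H^{10}$ norm is at most $k^C$. This fixes $C_1$, and hence a common exponent $C_0$ for the above evolutions. Apart from Step 4, the $\Sigma^{20}$ and $\Sigma^m$ norms have grown at most by a factor $e^{k^{C_0+1}}$. Therefore \eqref{H} holds for $k+1$ with $C_2=C_0+3$, and the induction is complete.

\section{Proof of Theorem \ref{thm}}\label{s6}

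Let $u_k$ be the $k$-th train on $[T_0,h_k^{-5}]$, including the correctors of Lemma \ref{wkb}. On $I_k$, the mixed correctors are assigned to $u_k$.

\subsection{Separation of the beams}
Define
\[
\Omega_k(t)=\{|y-y_k(t)|\le\kappa_k^{9/10}h_k^2(t+t_k)\},\quad\Omega_{k,n}(t)=\Omega_k(t)\cap\{|X-nK\sigma|\le K^{9/10}|\sigma|\}.
\]
For $|\sigma|\ge1/M$, the train is supported in $\Omega_k$. For $|\sigma|\le1/M$, its $L^2$ norm outside $\Omega_k$ is $O(h^{0.49})$, by the bound for $\|yw\|_2$. For $|\sigma|\ge\sigma_1$, the beam of order $n$ satisfies
\[
\|(X-nK\sigma)^mg\|_2\le R^C(1+R|\sigma|)^m .
\]
It is therefore negligible outside $\Omega_{k,n}$, together with ten derivatives. In particular, different beams of one train do not interact for $|\sigma|\ge\sigma_1$.

\begin{lem}\label{sep}
Let $j<k$ and suppose that $\Omega_j(t)$ meets $\Omega_k(t)$. Then $t_j\ll t\ll t_k$. If $|n|\le\bar n_j$, the sets $\Omega_{j,n}(t)$ and $\Omega_{k,n'}(t)$ are disjoint unless $k=j+1$, $t\in I_j$ and $(n,n')=(1,0)$.
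\end{lem}

\begin{proof}
Set $t_{jk}=r_{k-1}h_{k-1}^2/h_j^2\ge r_j$. We have
\[
y_k-y_j=\sum_{j\le i<k}(h_i^2-h_{i+1}^2)(r_i-t)=h_j^2\big[(1+o(1))t_{jk}-(1+o(1))t\big].
\]
By \eqref{ids}, the two half-widths add up to at most $\kappa_j^{4/5}h_j^2(t+t_{jk})$. Hence $t=(1+o(1))t_{jk}$, and $t\in I_j$ if $k=j+1$.

Put $d=c_jt_{jk}$ and $D_k=c_kt_k$. Up to factors $1+o(1)$, the set $\Omega_{j,n}$ is centered at signed distance $(n-1)d$ from $x_{j+1}$ and has half-width $K_j^{-1/10}d$. Likewise, $\Omega_{k,n'}$ is centered at signed distance $-n'D_k$ from $x_k$ and has half-width $K_k^{-1/10}D_k$. Since $c_j/h_j^2=h_j^{\delta-\gamma+o(1)}$ increases,
\[
d\le c_{k-1}r_{k-1}=h_{k-1}^{\gamma\delta+o(1)}D_k,\qquad K_k^{-1/10}D_k\ll D_{k-1}\ll D_k .
\]
If $k=j+1$, then $x_k=x_{j+1}$ and $D_{k-1}\ll d\ll D_k/\bar n_j$. This proves the claim in that case.

Let $j\le k-2$. By \eqref{ids}, the ratio $t_{k-2,k}/t_{k-1}$ is both $o(1)$ and $h_k^{o(1)}$. Also, $c_{j+1}t_{jk}$ increases with $j$. Therefore
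\[
x_k-x_{j+1}=\sum_{j<i<k}c_i(t-t_i)=-(1+o(1))D_{k-1},
\]
and only $n'=0$ needs attention. With $i=k-2-j$, we find $d/D_{k-1}=h_{k-2}^{e_i+o(1)}$.

If $e_i>0$, then $\bar n_jd\ll D_{k-1}$, so $\Omega_{k,0}$ lies outside all the beams of train $j$. If $e_i<0$, then $e_i\ge-2\delta$ and $\lambda^i\le2$, so $K_j^{-1/10}d\ll D_{k-1}\ll d$. In this case $\Omega_{k,0}$ lies strictly between $\Omega_{j,0}$ and $\Omega_{j,1}$.
\end{proof}

\subsection{Bounds for the trains}
By Section \ref{s5} and Lemmas \ref{wkb} and \ref{sep}, the residual in \eqref{E} is $O(h_k^{0.49})$ in $L^1L^2$, both for $u_k$ outside $I_{k-1}\cup I_k$ and for $u_k+u_{k+1}$ on $I_k$. We also have
\begin{equation}\label{bounds}
\int\|u_k\|_\infty^2dt\le k^C,\qquad\|u_k\|_\infty+\|\nabla u_k\|_2\le h^{0.99},\qquad\|\partial_x^3u_k\|_2\le h^{5.9},
\end{equation}
and $\|u_k(t)\|_\infty\le h^{1.9}$ for $t\le t_k/2$.

Only the first bound needs a comment, since there are $2\bar n+1$ beams. At most $k^C$ of them have $\|f_n\|_{H^{10}}>k^{-20}$ at $\sigma=\pm\sigma_1$, and for these we use tameness. For the others, \eqref{tame} and \eqref{sup} show that the norms at most double. Their contributions are thus at most $k^{31}\|f_n\|_{H^{10}}^2+e^{-W}\|f_n\|_{\Sigma^{20}}^2$, where $W$ is a large power of $k$, and the sum over $n$ is at most $k^C$.

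Restriction to $\varphi=PX$ changes the squared $L^2$ norm of a profile by $O(P^{-1}\|f\|_{\Sigma^{20}}^2)$. Consequently $\|u_k\|_2\le C\sqrt\mu$, and $\|u_{k_0}(T_0)\|_2\ge\sqrt\mu$. Moreover,
\begin{equation}\label{small}
\|u_k(t)\|_2\le C\sqrt\mu\,k^{-2}\quad\text{after }I_k\text{ and, if }k>k_0,\text{ before }I_{k-1}.
\end{equation}

\subsection{Return to the Zakharov-Kuznetsov equation}
Let $\Pi$ be a smooth projection to frequencies less than $1/100$. Put $c=2/\sqrt3$ and
\[
\mathcal Tu(t,x,y)=e^{-i(x+t)}(\Pi u)\big(t,6^{-1/2}(x+3t),-3^{-1/3}y\big).
\]
For $t\le h_k^{-5}$, define
\[
V_k=c\operatorname{Re}\mathcal Tu_k-\tfrac{c^3}{32}\operatorname{Re}(\mathcal Tu_k)^3 .
\]
On $I_k$ we apply this formula to $u_k+u_{k+1}$ and assign the mixed cubic terms to $V_k$.

Upon substitution in \eqref{sym}, the first harmonic gives \eqref{E}, and the leading terms of the third harmonic cancel. Apart from the residual in \eqref{E}, the remaining terms are $O(\|\partial_x^3u\|_2+h^{0.99}\|u\|_\infty^2)$ in $L^2$. By \eqref{bounds}, their integral over $t\le h^{-5}$ is $O(h^{0.9})$.

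At $t=h^{-5}$, by \eqref{beam} and the linear part of \eqref{app}, $u_k$ is $h^{0.49}$-close in $L^2$ to a solution of the linear part of \eqref{E}. The value of that solution at $t_k$ has spectrum in $|\eta|\sim h$, and its $L^1$ norm is at most $K^Ch^{1/2}L=h^{-3/2-C\gamma}$. We apply $c\operatorname{Re}\mathcal T$ to this value and evolve it by the linear part of \eqref{sym}. The result defines $V_k$ for $t>h^{-5}$. By \eqref{bounds}, the jump is $O(h^{0.49})$, and the dispersive estimate gives
\begin{equation}\label{late}
\|V_k(t)\|_\infty\le h_k^{-2.01}t^{-1}\le t^{-0.598},\qquad t>h_k^{-5}.
\end{equation}

Let $V=\sum_kV_k$, which converges by \eqref{small}, and let $\mathcal S=\sum_k\|V_k\|_\infty$. The trains with $h_k^{-3}\ge t$ contribute $O(1)$ to $\|\mathcal S\|_{L^2(T_0,t)}$. The others have $k\lesssim\log\log t$. Hence
\[
\int_{T_0}^t\mathcal S^2\lesssim(\log\log t)^C .
\]
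It remains to estimate the cubic terms which involve different trains, or a train with $t>h_k^{-5}$. On $I_k$ we count $V_k+V_{k+1}$ as a single train. If $j\ne k$ and $t\le\min(h_j^{-5},h_k^{-5})$, Lemma \ref{sep} gives
\[
\|V_jV_k\|_2\le h_j^{0.48}\|V_k\|_\infty+h_k^{0.48}\|V_j\|_\infty .
\]
Together with \eqref{late}, this bounds the terms in question by $O(t^{-0.096}\mathcal S^2+t^{-0.598}\mathcal S)$ in $L^2$. The residual of $V$ therefore satisfies
\[
\int_t^\infty\|\mathcal R\|_2\lesssim t^{-0.095}+\sum_{h_k^{-5}\ge t}h_k^{0.49}\lesssim t^{-0.095}.
\]
The spectra of $V$ and $\mathcal R$ lie near the points $(j,0)$ with $j$ odd and $|j|\le9$. For large $k_0$, Lemma \ref{pert} provides a solution $v$ with $\|v(t)-V(t)\|_{H^s}\le C_st^{-1/12}$ and with the stated bound in $L^2_tL^\infty$.

We have $\|v(t)\|_{H^s}\le C_s(\sqrt\mu+T_0^{-1/12})$, which is at most $\epsilon$ if $\mu$ is small and $k_0$ is large. Also, $\|v\|_2\ge\sqrt\mu/C$.

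Let $t$ lie between the end of $I_{k-1}$ and the end of $I_k$. By \eqref{small}, the trains other than $V_k$ and $V_{k+1}$ have total norm at most $C\sqrt\mu/k_0$. Since $t=h_k^{-4+O(\delta)}$, we have $h_k^{0.99}\ll t^{-1/5}$. By \eqref{bounds}, the part of $V_k+V_{k+1}$ with frequencies outside the region in \eqref{conc} tends to zero in $L^2$. This proves \eqref{conc} for large $k_0$, after translating the initial time from $T_0$ to $0$.

Finally, the measure of that region tends to zero, while it retains a fixed amount of mass. So $|\hat v(t)|$ has no $L^2$-convergent subsequence as $t\to\infty$, and neither does $e^{t(\partial_x^3+\partial_y^3)}v(t)$. \qed

\begin{thebibliography}{99}
\bibitem{A} P. Anjolras. Scattering of the 2D modified Zakharov-Kuznetsov equation. arXiv:2506.17179, 2025.
\bibitem{BV} V. Banica and L. Vega. On the stability of a singular vortex dynamics. \emph{Comm. Math. Phys.}, 286:593--627, 2009.
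\bibitem{Ca} R. Carles. Geometric optics and long range scattering for one-dimensional nonlinear Schr\"odinger equations. \emph{Comm. Math. Phys.}, 220:41--67, 2001.
\bibitem{C1} X. Chen. Failure of fixed-profile modified scattering and generalized modified scattering for the 1D defocusing cubic NLS. arXiv:2608.02534, 2026.
\bibitem{C2} X. Chen. Scattering for the KP-II equation. arXiv:2610.13753, 2026.
\bibitem{CCT} M. Christ, J. Colliander, and T. Tao. Asymptotics, frequency modulation, and low regularity ill-posedness for canonical defocusing equations. \emph{Amer. J. Math.}, 125:1235--1293, 2003.
\bibitem{CKSTT} J. Colliander, M. Keel, G. Staffilani, H. Takaoka, and T. Tao. Transfer of energy to high frequencies in the cubic defocusing nonlinear Schr\"odinger equation. \emph{Invent. Math.}, 181:39--113, 2010.
\bibitem{CK} S. Correia and S. Kinoshita. Global well-posedness and scattering for the 2D modified Zakharov-Kuznetsov equation. arXiv:2507.23397, 2025.
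\bibitem{D1} B. Dodson. Global well-posedness and scattering for the defocusing, mass-critical generalized KdV equation. \emph{Ann. PDE}, 3, Paper No. 5, 2017.
\bibitem{D2} B. Dodson. Global well-posedness and scattering for the defocusing, $L^2$-critical, nonlinear Schr\"odinger equation when $d=2$. \emph{Duke Math. J.}, 165:3435--3516, 2016.
\bibitem{GH} A. Gr\"unrock and S. Herr. The Fourier restriction norm method for the Zakharov-Kuznetsov equation. \emph{Discrete Contin. Dyn. Syst.}, 34:2061--2068, 2014.
\bibitem{HPTV} Z. Hani, B. Pausader, N. Tzvetkov, and N. Visciglia. Modified scattering for the cubic Schr\"odinger equation on product spaces and applications. \emph{Forum Math. Pi}, 3:e4, 2015.
\bibitem{HN} N. Hayashi and P. I. Naumkin. Asymptotics for large time of solutions to the nonlinear Schr\"odinger and Hartree equations. \emph{Amer. J. Math.}, 120:369--389, 1998.
\bibitem{JMR} J.-L. Joly, G. M\'etivier, and J. Rauch. Coherent and focusing multidimensional nonlinear geometric optics. \emph{Ann. Sci. \'Ecole Norm. Sup.}, 28:51--113, 1995.
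\bibitem{KKSV} R. Killip, S. Kwon, S. Shao, and M. Visan. On the mass-critical generalized KdV equation. \emph{Discrete Contin. Dyn. Syst.}, 32:191--221, 2012.
\bibitem{K} S. Kinoshita. Well-posedness for the Cauchy problem of the modified Zakharov-Kuznetsov equation. \emph{Funkcial. Ekvac.}, 65:139--158, 2022.
\bibitem{LP} F. Linares and A. Pastor. Well-posedness for the two-dimensional modified Zakharov-Kuznetsov equation. \emph{SIAM J. Math. Anal.}, 41:1323--1339, 2009.
\bibitem{L} J. E. Littlewood. On polynomials $\sum^n\pm z^m$, $\sum^ne^{\alpha_mi}z^m$, $z=e^{\theta i}$. \emph{J. London Math. Soc.}, 41:367--376, 1966.
\bibitem{ZLL} L. Zhang, B. Liu, and X. Li. Dynamics at and below the ground-state mass for the focusing mass-critical gKdV equation. arXiv:2612.38846, 2026.
\end{thebibliography}

\end{document}
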